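\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm,natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\bbA{{\mathbb A}}
\def\I{{\mathcal I}}
\def\cR{{\mathcal R}}
\def\cN{{\mathcal N}}
\def\G{{\mathsf G}}
\def\one{{\bm 1}}
\def\uu{{\widehat u}}
\def\wt{\widetilde}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{\bf\Large Sharp conditions for statistical inference in pairwise comparison models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Confidence intervals in pairwise comparison models rely on the asymptotic normality of the maximum likelihood estimator (MLE). Consider $n$ subjects with bounded scores, compared on a random graph with edge probabilities in $[p_n,q_n]$. For general log-concave models, Han, Tang and Xu proved asymptotic normality when $np_n\gg(q_n/p_n)^{10}(\log n)^8$. We prove it when $np_n\gg q_n/p_n$ and $np_n\geq C\log n$. For every regular model with finitely many outcomes, the first condition is necessary, and the second is necessary up to the constant. The only obstruction is a deterministic bias of order $1/(np_n)$: after recentering, the MLE is asymptotically normal for every $q_n$. We also obtain a sharp spectral condition for arbitrary fixed graphs. Finally, for analytic models with finitely many outcomes, we construct an estimator that has the same asymptotic variance and negligible bias for every $q_n$ once $np_n\gg(\log n)^3$.
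\end{abstract}

\section{Introduction}

Scores estimated from pairwise comparisons are used to rank athletes, journals and language models. In the latent score approach, the outcome of a comparison depends on the difference of two unknown scores. The Bradley--Terry (BT) model \citep{BT} is the best known example. Other models allow different links, ties, or graded outcomes, and \citet{HXC} placed them in a single log-concave framework. To report uncertainty in these models, one needs the limiting distribution of the maximum likelihood estimator (MLE) as the number $n$ of subjects grows.

For the BT model, \citet{SY} proved asymptotic normality on the complete graph, and \citet{HYTC} and \citet{GSZ} treated sparse Erd\H{o}s--R\'enyi graphs. \citet{HTX} extended the theory to general log-concave models and to edge probabilities that vary in an interval $[p_n,q_n]$. For bounded scores, their Theorem~1 requires $np_n\gg(q_n/p_n)^{10}(\log n)^8$. More recent work studies the BT model on an arbitrary graph with spectral gap $\lambda_n$. \citet{YM} obtained entrywise error bounds in terms of $\lambda_n$. \citet{HLX} proved that an estimated score difference is asymptotically normal if $\lambda_n^2\cR_{ij}\gg(\log n)^4$, where $\cR_{ij}$ is the effective resistance between the two subjects. On the random graphs above, this holds when $np_n\gg(q_n/p_n)(\log n)^4$.

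These are all sufficient conditions. Experiments of \citet{HX} indicate that normality can fail on very imbalanced graphs, but they do not locate the boundary. This paper locates it and describes what happens beyond it.
\begin{itemize}
\item We prove the conclusion of \citet[Theorem~1]{HTX} when $np_n\gg q_n/p_n$ and $np_n\geq C\log n$, with a milder dependence on the dynamic range. We show that the first condition is necessary in every regular model with finitely many outcomes. After a deterministic recentering, no condition on $q_n$ is needed.
\item For arbitrary fixed graphs and general log-concave models, we prove asymptotic normality when $\lambda_n^2\cR_{ij}\gg(\log n)^2$. We show that it can fail when the two sides have the same order.
\item For analytic models with finitely many outcomes, we construct an estimator that permits valid inference for every $q_n\leq1$ when $np_n\gg(\log n)^3$.
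\end{itemize}
Table~\ref{tab} compares these conditions with earlier ones.

\begin{table}[h]
\centering\small
\begin{tabular}{llll}
\hline\hline
Results & Models & Graphs & Condition\\ \hline
\citet{GSZ} & BT & $q_n=p_n$ & $np_n\gg(\log n)^{3/2}$\\
\citet{HTX} & general & heterogeneous & $np_n\gg(q_n/p_n)^{10}(\log n)^8$\\
\citet{HLX} & BT & heterogeneous & $np_n\gg(q_n/p_n)(\log n)^4$\\
Theorem~\ref{main} & general & heterogeneous & $np_n\gg q_n/p_n$, $np_n\geq C\log n$\\
Theorem~\ref{debias} & finite, analytic & any $q_n$ & $np_n\gg(\log n)^3$\\ \hline
\end{tabular}
\caption{Conditions for asymptotic normality with bounded scores. The last row concerns a corrected estimator and the others concern the MLE. Here $a_n\gg b_n$ means $a_n/b_n\to\infty$.}
\label{tab}
\end{table}

Section~\ref{sec:model} describes the models and designs. Section~\ref{sec:main} states the results, and Section~\ref{sec:ex} specializes them to standard models. Section~\ref{sec:proof} derives the two normality theorems from one lemma. Section~\ref{sec:disc} lists what remains open. The other proofs are in the appendices.

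\section{General pairwise comparison models}\label{sec:model}

Let $u^*\in\R^n$ be the score vector, normalized by $\one^\top u^*=0$. A comparison of $i$ with $j$ has an outcome in a set $\bbA=-\bbA\subseteq\R$, with law $f(\cdot\,;u_i^*-u_j^*)$. The function $f$ does not depend on $n$ and is always of the following kind.

\begin{definition}[Log-concave parameterization]
The function $f:\bbA\times\R\to(0,\infty)$ satisfies:\\
(A1) $f(\cdot\,;y)$ is a probability mass function or density for every $y$;\\
(A2) $f(x;y)=f(-x;-y)$;\\
(A3) $\log f(x;\cdot)$ is strictly concave and three times differentiable for every $x$.
\end{definition}

The valid parameterizations of \citet{HXC} also satisfy monotonicity and boundedness requirements, which we do not need.

\begin{definition}[Comparison designs]
A design is a finite list of pairs $e=(i,j)$, $i\neq j$, with probabilities $p_e\in[0,1]$. Each $e$ carries variables $A_e\sim\mathrm{Bernoulli}(p_e)$ and $X_e\sim f(\cdot\,;u_i^*-u_j^*)$, all independent, and $X_e$ is observed when $A_e=1$. We consider two types. In a \emph{fixed design}, every $p_e$ equals one and pairs may be repeated. In a \emph{random design}, each unordered pair is listed once. We write $\G(n,p_n,q_n)$ for any random design with all $p_e\in[p_n,q_n]$.
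\end{definition}

By (A2), the orientation of a pair does not matter. For $e=(i,j)$, let $b_e=\bm e_i-\bm e_j$, where $\bm e_i$ is the $i$th basis vector, and write $x(e)=x_i-x_j$ for $x\in\R^n$. The expected and observed Laplacians are
\[
L=\sum_ep_eb_eb_e^\top,\qquad L_A=\sum_eA_eb_eb_e^\top .
\]
Let $\lambda_n$ be the second smallest eigenvalue of $L$. For a general design, $p_n\geq0$ denotes any lower bound for the numbers $-L_{ij}$, $i\neq j$. Then $\lambda_n\geq np_n$, and we put
\[
\tau_n=\min\Big\{\frac{\log n}{\lambda_n},\ \frac1{np_n}\Big\}.
\]

\section{Main results}\label{sec:main}

The MLE $\uu$ maximizes $l(u)=\sum_eA_e\log f(X_e;u(e))$ subject to $\one^\top u=0$. Let $g=\partial_2\log f$, where $\partial_2$ is the derivative in $y$. Let $\I(y)=\E[g(X_y;y)^2]$, where $X_y\sim f(\cdot\,;y)$. The score, the Fisher information matrix and the usual variance formula are
\[
S=\nabla l(u^*),\qquad F=\sum_ep_e\I(u^*(e))b_eb_e^\top,\qquad \rho_i(u)=\Big\{\sum_{e\ni i}A_e\I(u(e))\Big\}^{-1}.
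\]
Let $M_n=\max_{i,j}|u_i^*-u_j^*|$ be the dynamic range. We use Assumptions 2--4 of \citet{HTX} and keep their names for the constants. Their Assumption~1 is not needed.

\begin{assumption}\label{a1}
$c_{n,2}=\sup_{|y|\leq M_n}\|g(X_y;y)\|_{\psi_2}<\infty$, where $\|\xi\|_{\psi_2}=\inf\{t>0:\E\exp(\xi^2/t^2)\leq2\}$.
\end{assumption}

\begin{assumption}\label{a2}
Over $x\in\bbA$ and $|y|\leq M_n+1$, the infimum $c_{n,3}$ of $|\partial_2g|$ is positive, its supremum $c_{n,4}$ is finite, and the supremum $c_{n,5}$ of $|\partial_{22}g|$ is finite.
\end{assumption}

The model enters our conditions through
\[
K_n=\frac{c_{n,2}\,c_{n,4}^{3/2}\,(c_{n,2}c_{n,5}+c_{n,4}^2)}{c_{n,3}^4}.
\]
Throughout, $n$ is large and $C_0$ is a sufficiently large constant depending only on $f$. Unless stated otherwise, constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $f$, and not on the choice of $C_0$.

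\begin{theorem}[Asymptotic normality]\label{main}
Consider $\G(n,p_n,q_n)$ under Assumptions~\ref{a1}--\ref{a2}, and suppose that
\begin{equation}\label{sparse}
np_n\geq C_0K_n^2\log n .
\end{equation}
Then $\uu$ exists and is unique with probability tending to one. There is a deterministic vector $m$ with $\|m\|_\infty\lesssim K_n/(c_{n,4}^{1/2}np_n)$ such that, for every fixed finite set $J$,
\begin{equation}\label{clt}
\big(\{\rho_i(u^*)\}^{-1/2}(\uu_i-u_i^*-m_i)\big)_{i\in J}\to\cN(0,\mathrm{Id}).
\end{equation}
Moreover, \eqref{clt} holds with $m=0$ if
\begin{equation}\label{balance}
\frac{K_n^2q_n}{np_n^2}\to0 .
\end{equation}
\end{theorem}

The hypothesis of \citet[Theorem~1]{HTX} is
\[
\max\Big\{\frac{c_{n,2}^2c_{n,4}^{5/2}c_{n,5}}{c_{n,3}^5},\frac{c_{n,2}c_{n,4}^{11/2}}{c_{n,3}^6}\Big\}\Big\{\frac{q_n^{10}(\log n)^8}{np_n^{11}}\Big\}^{1/2}\to0 .
\]
The maximum is at least $K_n/2$, so this implies both \eqref{sparse} and \eqref{balance}. As an illustration, take $K_n$ bounded and $p_n=n^{-b}$. Their condition allows the ratio $q_n/p_n$ to reach about $n^{(1-b)/10}$, whereas \eqref{balance} allows any ratio that is $o(n^{1-b})$. For $b<1/2$, this is no restriction at all.

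Theorem~\ref{main} follows from a result for all designs and all contrasts.

\begin{theorem}[General designs]\label{general}
Consider a fixed or random design under Assumptions~\ref{a1}--\ref{a2}, with $\lambda_n\geq C_0K_n^2\log n$. Then $\uu$ exists and is unique with probability tending to one. There is a deterministic $m\perp\one$ with $\|m\|_\infty\lesssim K_n\tau_n/c_{n,4}^{1/2}$ such that the following holds. For every deterministic nonzero $a\perp\one$, which may depend on $n$, and $\sigma_a^2=a^\top F^\dagger a$,
\[
\frac{a^\top(\uu-u^*-m)}{\sigma_a}=\frac{a^\top F^\dagger S}{\sigma_a}+O_p(\varepsilon_n),\qquad \varepsilon_n=\frac{K_n}{\lambda_n^{1/2}}+K_n^2\tau_n,
\]
and $a^\top F^\dagger S/\sigma_a\to\cN(0,1)$.
\end{theorem}

For $a=\bm e_i-\bm e_j$, the variance $\sigma_a^2$ is the effective resistance $\cR_{ij}$ of the network with Laplacian $F$. Suppose $K_n$ is bounded. Then $\cR_{ij}=O(1/\lambda_n)$, and Theorem~\ref{general} gives
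\begin{equation}\label{pair}
\frac{\lambda_n^2\cR_{ij}}{(\log n)^2}\to\infty\quad\Longrightarrow\quad\frac{(\uu_i-\uu_j)-(u_i^*-u_j^*)}{\cR_{ij}^{1/2}}\to\cN(0,1).
\end{equation}
For the BT model, \citet[Theorem~4.2]{HLX} obtain this conclusion with $(\log n)^4$ in place of $(\log n)^2$.

Neither \eqref{balance} nor the hypothesis of \eqref{pair} can be weakened. Call a model \emph{regular finite} if $\bbA$ is finite, each $f(x;\cdot)$ is three times continuously differentiable, and $\partial_2g<0$ everywhere. In such a model, $K_n$ is bounded whenever $M_n$ is.

\begin{theorem}[Sharpness]\label{sharp}
For every regular finite model, there is $y_0>0$ such that the following statements hold for suitable score vectors with $M_n=y_0$.
\begin{enumerate}
\item[(1)] For all $p_n\leq q_n\leq1$ satisfying \eqref{sparse}, there are designs $\G(n,p_n,q_n)$ and numbers $\mu_n$ with
\[
\{\rho_1(u^*)\}^{-1/2}(\uu_1-u_1^*)-\mu_n\to\cN(0,1),\qquad|\mu_n|\asymp\Big(\frac{q_n}{np_n^2}\Big)^{1/2}.
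\]
\item[(2)] Along a sequence $n\to\infty$, there are fixed simple graphs in which $\lambda_n$ and all degrees are of order $(\log n)^2$, and pairs $(i,j)$ with $\lambda_n^2\cR_{ij}\asymp(\log n)^2$, for which the conclusion of \eqref{pair} fails.
\end{enumerate}
\end{theorem}

\begin{corollary}[Exact range of validity]\label{cor}
Take a regular finite model, $M\geq y_0$ and $\alpha\in(0,1)$. Suppose $np_n\geq C\log n$, where $C$ is large in terms of $f$ and $M$. The following are equivalent, where (b) and (c) are required for all designs $\G(n,p_n,q_n)$, all scores with $M_n\leq M$, and every fixed $i$.
\begin{enumerate}
\item[(a)] $q_n/(np_n^2)\to0$.
\item[(b)] $\{\rho_i(u^*)\}^{-1/2}(\uu_i-u_i^*)\to\cN(0,1)$.
\item[(c)] The interval $\uu_i\pm z_{\alpha/2}\{\rho_i(\uu)\}^{1/2}$ covers $u_i^*$ with probability tending to $1-\alpha$, where $z_{\alpha/2}$ is the upper $\alpha/2$ normal quantile.
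\end{enumerate}
\end{corollary}

The condition $np_n\geq C\log n$ is necessary up to the value of $C$. Indeed, the Erd\H{o}s--R\'enyi graph with edge probability $p_n$ is one of the designs allowed, and it is disconnected with high probability when $np_n\leq\frac12\log n$.

The last theorem shows that \eqref{balance} is a limitation of the MLE and not of the data.

\begin{theorem}[Inference under arbitrary imbalance]\label{debias}
Take a regular finite model in which each $f(x;\cdot)$ is real analytic. Suppose $\sup_nM_n<\infty$ and $np_n/(\log n)^3\to\infty$. There is an estimator $\check u$, depending only on the data, $f$ and $p_n$, such that for all designs $\G(n,p_n,1)$ and every fixed finite set $J$,
\[
\big(\{\rho_i(u^*)\}^{-1/2}(\check u_i-u_i^*)\big)_{i\in J}\to\cN(0,\mathrm{Id}).
\]
\end{theorem}

\section{Examples}\label{sec:ex}

We use the parameterizations in \citet[Section~4]{HTX}, with the threshold and variance parameters held fixed. The models in Examples~\ref{ex1}--\ref{ex3} are regular finite and analytic, so all the results above apply to them.

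\begin{example}[BT, Rao--Kupper and four-outcome cumulative link models]\label{ex1}
Each $\log f(x;y)$ is an affine function of $y$ minus one or two terms of the form $\log(c+\exp y)$ with $c>0$. Hence $c_{n,2},c_{n,4},c_{n,5}\lesssim1$ and $c_{n,3}\gtrsim\exp(-M_n)$, so $K_n\lesssim\exp(4M_n)$. The corresponding factor in \citet{HTX} is $\exp(6M_n)$.
\end{example}

\begin{example}[Davidson model]
The three outcomes have probabilities proportional to $\exp(y)$, $\theta\exp(y/2)$ and $1$. Here $c_{n,2},c_{n,4},c_{n,5}\lesssim1$ and $c_{n,3}\gtrsim\exp(-M_n/2)$, so $K_n\lesssim\exp(2M_n)$. The earlier factor is $\exp(3M_n)$.
\end{example}

\begin{example}[Thurstone--Mosteller model]\label{ex3}
Here $f(1;y)$ is the standard normal distribution function. We have $c_{n,2}\lesssim1+M_n$, $c_{n,4},c_{n,5}\lesssim1$ and $c_{n,3}\gtrsim(1+M_n)\exp\{-(M_n+1)^2/2\}$. Thus $K_n\lesssim\exp\{2(M_n+1)^2\}$.
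\end{example}

\begin{example}[Paired cardinal model]
For Gaussian outcomes, $K_n\asymp1$ for all $M_n$. The vector $v$ of Section~\ref{sec:proof} is then linear in the noise, so $m=\E v=0$. The MLE is therefore asymptotically normal for every $q_n$ once $np_n\geq C\log n$. In particular, Theorem~\ref{sharp} does not extend to all models with infinitely many outcomes.
\end{example}

\section{Proofs of Theorems~\ref{main} and \ref{general}}\label{sec:proof}

We treat the mean and the fluctuation of the MLE separately. The fluctuation is bounded by resampling one comparison at a time, in the spirit of variance estimates in stochastic homogenization \citep{GO}. The mean then solves a deterministic Laplacian system, to which a maximum principle applies. For random designs we resample the edges as well as the outcomes. The system then lives on the \emph{expected} graph, in which every pair has weight at least $p_n$. This is why \eqref{balance} contains no logarithm. Like \citet{HLX}, we work with a surrogate likelihood and show afterwards that its maximizer is the MLE.

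\paragraph{Moments and rescaling.}
For $|y|\leq M_n$ and $|t|\leq1$, Assumption~\ref{a2} and concavity give
\[
\exp\{tg(x;y)-c_{n,4}t^2/2\}\leq f(x;y+t)/f(x;y)\leq\exp\{tg(x;y)\}.
\]
The upper bound and Assumption~\ref{a1} allow us to differentiate $\int f=1$ twice under the integral. Hence $\E g=0$ and $\I(y)=-\E\partial_2g\in[c_{n,3},c_{n,4}]$. Integrating the lower bound gives $\E\exp(tg)\leq\exp(c_{n,4}t^2/2)$. Since $c_{n,4}\geq\I(0)>0$, it follows that $\E|g|^3\lesssim c_{n,4}^{3/2}$.

From now on we multiply all scores by $c_{n,3}^{1/2}$ and reparameterize $f$ accordingly. This does not change standardized errors. We drop the subscript $n$ from $K_n,\lambda_n,\tau_n$ and put
\[
s=\frac{c_{n,2}}{c_{n,3}^{1/2}},\qquad\kappa=\frac{c_{n,4}}{c_{n,3}},\qquad\gamma=\frac{s\,c_{n,5}}{c_{n,3}^{3/2}}+\kappa^2,\qquad\text{so that}\quad K=s\gamma\kappa^{3/2}.
\]
In the new units, $\xi_e=g(X_e;u^*(e))$ and $\I_e=\I(u^*(e))$ satisfy
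\[
\E\xi_e=0,\qquad\E\xi_e^2=\I_e\in[1,\kappa],\qquad\E|\xi_e|^3\lesssim\kappa^{3/2},\qquad\E\exp(\xi_e^2/s^2)\leq2 .
\]
In particular $s\geq1$ and $L\preceq F\preceq\kappa L$. Also $S=\sum_eA_e\xi_eb_e$ has mean zero and covariance $F$. The derivative bounds hold within distance $\omega_0=c_{n,3}^{1/2}\gtrsim\kappa^{-1/2}$ of $u^*(e)$.

\paragraph{The surrogate.}
Let $[t]$ be the point of $[-\omega_0,\omega_0]$ nearest to $t$, and let $\chi(r)=\min\{1,(2-|r|)_+\}$. Define
\[
h_e(t)=1+\chi(\kappa t/s)\{-\partial_2g(X_e;u^*(e)+[t])-1\},\qquad\psi_e(t)=\xi_e-\int_0^th_e(r)\,dr .
\]
Then
\begin{equation}\label{props}
1\leq h_e\leq\kappa,\qquad h_e\text{ is }(\gamma/s)\text{-Lipschitz},\qquad|\psi_e(t)+t-\xi_e|\leq2s .
\end{equation}
Moreover, $\psi_e(t)=g(X_e;u^*(e)+t)$ for $|t|\leq\omega:=\min\{\omega_0,s/\kappa\}$, and $\omega\gtrsim1/\kappa$. If $L_A\succeq L/4$, let $v\perp\one$ be the solution of
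\begin{equation}\label{score}
\sum_eA_e\psi_e(v(e))b_e=0 .
\end{equation}
It exists and is unique, because the left side is the gradient of a strongly concave function on $\one^\perp$. If $L_A\not\succeq L/4$, let $v=0$. Finally, let $m=\E v$.

\begin{lemma}\label{key}
Under the assumptions of Theorem~\ref{general}, the following hold.
\begin{enumerate}
\item[(1)] $\|m\|_\infty\lesssim K\kappa^{-1/2}\tau$.
\item[(2)] $\E\{a^\top(v-m-F^\dagger S)\}^2\lesssim\varepsilon_n^2\sigma_a^2$ for every deterministic $a\perp\one$.
\item[(3)] With probability at least $1-n^{-95}$, the MLE exists uniquely and equals $u^*+v$, and $\|v\|_\infty\lesssim s(\log n/\lambda)^{1/2}$.
\end{enumerate}
\end{lemma}

The lemma is proved in Appendix~\ref{appA}.

\begin{proof}[Proof of Theorem~\ref{general}]
After undoing the rescaling, Lemma~\ref{key} gives everything except the limit of the linear term. For any deterministic nonconstant $\phi$, we have $\phi(e)^2\leq(2/\lambda)\phi^\top F\phi$. Hence
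\begin{equation}\label{lyap}
\sum_e\E|A_e\xi_e\phi(e)|^3\lesssim\kappa^{3/2}\lambda^{-1/2}(\phi^\top F\phi)^{3/2}.
\end{equation}
Since $\kappa^{3/2}\lambda^{-1/2}\leq K\lambda^{-1/2}\to0$, Lyapunov's theorem gives $\phi^\top S/(\phi^\top F\phi)^{1/2}\to\cN(0,1)$. Take $\phi=F^\dagger a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first approximate $F^\dagger S$ in any random design covered by Theorem~\ref{general}; see \citet{JW} for related variance bounds in linear models. For $j\neq i$ we have $|F_{ij}|\leq\kappa$, and $F_{ii}=\sum_{j\neq i}|F_{ij}|\geq\lambda/2$. For $x\perp\one$, the Cauchy--Schwarz inequality gives
\[
F_{ii}x_i=\sum_{j\neq i}|F_{ij}|(x_i-x_j)+\sum_{j\neq i}|F_{ij}|x_j\leq F_{ii}^{1/2}\{1+(\kappa/\lambda)^{1/2}\}(x^\top Fx)^{1/2}.
\]
Thus $(F^\dagger)_{ii}\leq\{1+o(1)\}/F_{ii}$. Since $(F^\dagger F)_{ii}=1-1/n$, we obtain, uniformly in $i$,
\begin{equation}\label{diag}
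\E\{(F^\dagger S)_i-S_i/F_{ii}\}^2=(F^\dagger)_{ii}-(1-2/n)/F_{ii}=o(1/F_{ii}).
\end{equation}
The correlation of $S_i$ and $S_j$ is $O(\kappa/\lambda)=o(1)$. For later use, we record the consequence
\begin{equation}\label{res}
\cR_{ij}=\{1+o(1)\}(1/F_{ii}+1/F_{jj})\qquad\text{uniformly in }i\neq j .
\end{equation}
By \eqref{lyap} and the Cram\'er--Wold device, $(S_i/F_{ii}^{1/2})_{i\in J}\to\cN(0,\mathrm{Id})$. The variable $1/\rho_i(u^*)$ has mean $F_{ii}$ and variance at most $\kappa F_{ii}$, so $\rho_i(u^*)F_{ii}\to1$ in probability.

Under \eqref{sparse}, we have $\lambda\geq np_n$ and $\tau\leq1/(np_n)$, so $\varepsilon_n\to0$. Theorem~\ref{general} with $a=\bm e_i-\one/n$, together with \eqref{diag}, now gives \eqref{clt}. Finally, $F_{ii}\leq\kappa nq_n$, so $F_{ii}^{1/2}|m_i|\lesssim K(nq_n)^{1/2}/(np_n)$. This tends to zero under \eqref{balance}.
\end{proof}

\section{Discussion}\label{sec:disc}

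For regular finite models with bounded scores, Corollary~\ref{cor} determines how much imbalance the usual confidence intervals tolerate. Three questions remain. First, we have not found the best constant in the sparsity condition. Second, the dependence on a growing dynamic range through $K_n$ is not claimed to be optimal. Third, Theorem~\ref{debias} does not cover $\log n\lesssim np_n\lesssim(\log n)^3$. Its estimator also involves a search over subgraphs, so it is an existence result. A practical correction that is valid down to $np_n\asymp\log n$ would be of interest.

\appendix

\section{Appendix: Proof of Lemma~\ref{key}}\label{appA}

For $x,a\perp\one$, let $\|x\|_L=(x^\top Lx)^{1/2}$ and $\|a\|_*=(a^\top L^\dagger a)^{1/2}$. These norms are dual. Put $R_e=\|b_e\|_*^2\leq2/\lambda$. For numbers $z_e$ indexed by the pairs of the design, write $\langle z_e\rangle=(\sum_ez_e^2)^{1/2}$.

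Let $(\wt A_e,\wt X_e)_e$ be an independent copy of $(A_e,X_e)_e$, with corresponding $\wt\xi_e,\wt h_e,\wt\psi_e$. A superscript $e$ means that $(A_e,X_e)$ alone has been replaced by its copy. For a function $Z$ of $(A_e,X_e)_e$, let $V=\langle Z^e-Z\rangle^2$. We use the Efron--Stein inequality and, for bounded $Z$ and $\theta\geq0$, the modified logarithmic Sobolev inequality \citep[Theorems~3.1 and 6.15]{BLM}:
\begin{equation}\label{ES}
\Var Z\leq\tfrac12\E V,\qquad\operatorname{Ent}\{\exp(\theta Z)\}\leq\theta^2\E[V\exp(\theta Z)].
\end{equation}
Here $\operatorname{Ent}Y=\E[Y\log Y]-\E Y\log\E Y$. Define
\[
\delta^e=v^e-v,\qquad\Delta_e=\wt A_e\wt\psi_e(v(e))-A_e\psi_e(v(e)),\qquad H=\sum_eA_eh_e(v(e))b_eb_e^\top .
\]
We need two lemmas, which are proved in Appendix~\ref{appB}.

\begin{lemma}\label{spec}
With probability at least $1-2n\exp(-\lambda/16)$,
\begin{equation}\label{good}
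L/2\preceq L_A\preceq\sum_eA_e(1+\xi_e^2/s^2)b_eb_e^\top\preceq6L .
\end{equation}
\end{lemma}

For a fixed design, let $\Omega_0$ be the event \eqref{good}. For a random design, let $\Omega_0$ be the event that \eqref{good} holds and $\|v\|_\infty\leq s$. In both cases $\Omega_0$ is independent of the copy. Let $\Omega$ be the event that $\Omega_0$ occurs and the copy also satisfies \eqref{good}.

\begin{lemma}\label{sens}
On $\Omega_0$, and on the whole probability space if the design is fixed,
\begin{equation}\label{one}
|\Delta_e|\leq A_e(|\xi_e|+4s)+\wt A_e(|\wt\xi_e|+4s),\quad\|\delta^e\|_L\leq4|\Delta_e|R_e^{1/2},\quad|\delta^e(e)|\leq4|\Delta_e|R_e .
\end{equation}
On $\Omega$, simultaneously for all $a,\phi\perp\one$,
\begin{equation}\label{all}
\langle a^\top\delta^e\rangle\lesssim s\|a\|_*,\qquad\langle\phi^\top H\delta^e-\Delta_e\phi(e)\rangle\lesssim s\gamma\lambda^{-1/2}\|\phi\|_L .
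\end{equation}
\end{lemma}

In Steps 1--3 we assume that
\begin{equation}\label{rare}
\P(\Omega^c)\leq n^{-40}\lambda^{-4}.
\end{equation}
For fixed designs, Lemma~\ref{spec} gives the stronger bound $\P(\Omega^c)\leq n^{-300}\lambda^{-4}$ when $C_0$ is large. For random designs, \eqref{rare} is deduced from the fixed case in Step~4.

\paragraph{Step 1: Variances.}
Let $\Gamma=\sum_e\{\|\delta^e\|_L^2+(\xi_e^2+\wt\xi_e^2)R_e\}$. For a fixed design, \eqref{one} and $\sum_eR_e=n-1$ give $(\E\Gamma^2)^{1/2}\lesssim s^2n$. For a random design, let $U=\sum_e(|\xi_e|+|\wt\xi_e|)$, so that $(\E U^4)^{1/4}\lesssim sn^2$. Multiplying \eqref{score} by $v$ gives $\|v\|_L\leq4\|S\|_*\leq4U$, and the same bound holds for $v^e$. Hence
\begin{equation}\label{crude}
|\delta^e(e)|\leq\|\delta^e\|_L\leq8U ,
\end{equation}
and $\Gamma\lesssim n^2U^2$. For both types of design, therefore,
\begin{equation}\label{bad}
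\E[\Gamma;\Omega^c]\lesssim s^2n^6\P(\Omega^c)^{1/2}\leq s^2\lambda^{-2}.
\end{equation}
Since $\langle a^\top\delta^e\rangle^2\leq\Gamma\|a\|_*^2$, it follows from \eqref{ES}, \eqref{all} and \eqref{bad} that
\begin{equation}\label{var}
\Var(a^\top v)\lesssim s^2\|a\|_*^2 .
\end{equation}

We also have
\begin{equation}\label{self}
\E[\wt A_e\delta^e(e)^2]\lesssim p_es^2R_e^2 .
\end{equation}
Indeed, where \eqref{one} applies, $|\delta^e(e)|\leq4R_e(|\xi_e|+|\wt\xi_e|+8s)$, and this bound is independent of $\wt A_e$. For a random design, the event $\Omega_0^c$ contributes at most $64p_e\E[U^2;\Omega_0^c]\lesssim p_es^2n^{-16}$ by \eqref{crude}. This is small enough, because $L\preceq n\,\mathrm{Id}$ gives $R_e\geq2/n$.

\paragraph{Step 2: The mean.}
The left side of \eqref{score} vanishes if $L_A\succeq L/4$. Otherwise it equals $S$, which has conditional mean zero given the graph. Therefore
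\begin{equation}\label{mean}
\sum_e\E[A_e\psi_e(v(e))]\,b_e=0 .
\end{equation}
Let $\bar\psi_e(t)=\E\psi_e(t)$. Replacing one comparison by its copy preserves the law of the data, so
\begin{equation}\label{swap}
\E[A_e\psi_e(v(e))]=p_e\E\bar\psi_e(v(e))+\E\big[\wt A_e\{\wt\psi_e(v^e(e))-\wt\psi_e(v(e))\}\big].
\end{equation}
The last term is $O(\kappa sp_eR_e)$ by \eqref{props}, \eqref{self} and the Cauchy--Schwarz inequality. Taylor expansion at $m(e)$ and \eqref{var} give $\E\bar\psi_e(v(e))=\bar\psi_e(m(e))+O(s\gamma R_e)$. Since $\bar\psi_e(0)=0$, we can write $\bar\psi_e(m(e))=-w_em(e)$ with $w_e\in[1,\kappa]$. Thus \eqref{mean} becomes
\[
Wm=\sum_ep_er_eb_e,\qquad W=\sum_ep_ew_eb_eb_e^\top,\qquad|r_e|\lesssim s\gamma R_e\leq s\gamma\kappa\,b_e^\top W^\dagger b_e .
\]
Let $z_i=(W^\dagger)_{ii}\in[0,1/\lambda]$. For $e$ joining $i$ and $j$, we have $b_e^\top W^\dagger b_e=2\{(W^\dagger)_{ii}-(W^\dagger)_{ji}\}-(z_i-z_j)$. Summing over the pairs at $i$ gives
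\[
\sum_{e\ni i}p_ew_e\,b_e^\top W^\dagger b_e=2(1-1/n)-(Wz)_i .
\]
This identity is known \citep{DL} and also appears in \citet{HLX}. It shows that $|(Wm)_i|\leq\eta\{2-(Wz)_i\}$ for all $i$, with some $\eta\asymp s\gamma\kappa$.

Fix a sign and let $y=W(\pm m+\eta z)$. The entries of $y$ are at most $2\eta$ and sum to zero, so $\|y\|_2\leq4\eta n$. Since $W^\dagger y=\pm m+\eta z-\eta n^{-1}\one\one^\top z$,
\[
\pm m_i\leq\frac\eta\lambda+\int_0^\infty\{\exp(-tW)y\}_i\,dt .
\]
The matrix $W'=W-p_n(n\,\mathrm{Id}-\one\one^\top)$ is a Laplacian with nonnegative weights, so $\exp(-tW')$ is a stochastic matrix. Also $\exp(-tW)y=\exp(-np_nt)\exp(-tW')y$. Together with the spectral gap, this bounds the integrand by
\[
\min\{2\eta\exp(-np_nt),\ 4\eta n\exp(-\lambda t)\}.
\]
The integral of this function is $O(\eta\tau)$, and $1/\lambda\leq\tau$. Hence $\|m\|_\infty\lesssim s\gamma\kappa\tau$, which is statement (1).

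\paragraph{Step 3: Linearization.}
Let $\nu^2=s^2/\lambda+\|m\|_\infty^2$. Then $\gamma\nu\lesssim\varepsilon_n$ by Step 2, and $\E v(e)^2\lesssim\nu^2$ by \eqref{var}. Using $\E[A_ev(e)^2]=\E[\wt A_ev^e(e)^2]$ and \eqref{self}, we get
\begin{equation}\label{edge}
\E[(A_e+\wt A_e)v(e)^2]\lesssim p_e\nu^2 .
\end{equation}
For deterministic $\phi\perp\one$, write
\[
(H-F)\phi=\sum_e\{A_eh_e(0)-p_e\I_e\}\phi(e)b_e+\sum_eA_e\{h_e(v(e))-h_e(0)\}\phi(e)b_e .
\]
The first sum has independent centered terms, so its squared $\|\cdot\|_*$ norm has expectation at most $\kappa^2\sum_ep_e\phi(e)^2R_e\leq2\kappa^2\|\phi\|_L^2/\lambda$. On $\Omega_0$ we have $L_A\preceq6L$. By duality, the squared norm of the second sum is then at most $6(\gamma/s)^2\sum_eA_ev(e)^2\phi(e)^2$. Hence
\begin{equation}\label{hess}
\E\big[\|(H-F)\phi\|_*^2;\Omega_0\big]\lesssim(\gamma\nu/s)^2\|\phi\|_L^2 .
\end{equation}

Now take $\phi=F^\dagger a$, so that $\|\phi\|_L\leq\sigma_a$. The variable $Z=a^\top v-\phi^\top S$ has mean $a^\top m$, and
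\[
Z^e-Z=\{\phi^\top H\delta^e-\Delta_e\phi(e)\}+\{(F-H)\phi\}^\top\delta^e+\phi(e)\{\Delta_e-\wt A_e\wt\xi_e+A_e\xi_e\}.
\]
On $\Omega$, apply \eqref{all} to the first two terms and \eqref{props} to the third. This gives
\[
\langle Z^e-Z\rangle^2\lesssim\frac{s^2\gamma^2}\lambda\|\phi\|_L^2+s^2\|(H-F)\phi\|_*^2+\kappa^2\sum_e(A_e+\wt A_e)v(e)^2\phi(e)^2 .
\]
On $\Omega^c$ we use $\langle Z^e-Z\rangle^2\lesssim\kappa\sigma_a^2\Gamma$, which holds because $\|a\|_*^2\leq\kappa\sigma_a^2$. By \eqref{ES}, \eqref{bad}, \eqref{edge} and \eqref{hess}, we conclude that $\Var Z\lesssim\gamma^2\nu^2\sigma_a^2$. This is statement (2).

\paragraph{Step 4: Localization.}
First let the design be fixed. Apply \eqref{all} and \eqref{var} with $a=\bm e_i-\one/n$. There is $\varsigma\asymp s\lambda^{-1/2}$ such that $\Var v_i\leq\varsigma^2$ and, on $\Omega$, $\langle\delta^e_i\rangle\leq\varsigma$. Fix a sign and let
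\[
Z=\min\big\{(\pm(v_i-m_i))_+,\ 100\varsigma(\log n)^{1/2}\big\},\qquad\theta_0=(\log n)^{1/2}/\varsigma .
\]
Then $\E Z\leq\varsigma$, $V\leq\varsigma^2$ on $\Omega$, and $V\leq\Gamma/\lambda$ everywhere. Since $\P(\Omega^c)\leq n^{-300}$, the first inequality in \eqref{bad} gives $\E[V;\Omega^c]\leq\varsigma^2n^{-100}$. For $0\leq\theta\leq\theta_0$ we have $1\leq\exp(\theta Z)\leq n^{100}$, so \eqref{ES} yields
\[
\operatorname{Ent}\{\exp(\theta Z)\}\leq2\varsigma^2\theta^2\,\E\exp(\theta Z).
\]
Equivalently, $\theta^{-1}\log\E\exp(\theta Z)$ has derivative at most $2\varsigma^2$. Integrating gives $\log\E\exp(\theta_0Z)\leq\theta_0\varsigma+2\varsigma^2\theta_0^2\leq3\log n$. By Markov's inequality, $Z$ reaches its cap with probability at most $n^{-97}$.

By Step 2, $\|m\|_\infty\lesssim K\log n/\lambda\leq(\log n/\lambda)^{1/2}$. Thus, with probability at least $1-2n^{-96}$,
\begin{equation}\label{sup}
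\|v\|_\infty\lesssim s(\log n/\lambda)^{1/2}\leq C_0^{-1/2}/\kappa .
\end{equation}
For large $C_0$, this implies $\|v\|_\infty\leq\omega/2\leq s$. Then \eqref{score} says that $\nabla l(u^*+v)=0$. The graph is connected, so $l$ is strictly concave on $\one^\perp$, and $u^*+v$ is the unique MLE. This proves statement (3) for fixed designs.

Now let the design be random, and condition on a graph with $L_A\succeq L/2$. This is a fixed design with spectral gap at least $\lambda/2$ and with the same vector $v$. After doubling $C_0$, the previous argument applies to it. Together with Lemma~\ref{spec}, this proves statement (3) and $\P(\|v\|_\infty>s)\leq n^{-95}$. Since $\lambda\leq n$, \eqref{rare} follows. Steps 1--3 therefore apply to random designs as well.\qed

\section{Proofs of Lemmas~\ref{spec}--\ref{sens}}\label{appB}

\subsection{Proof of Lemma~\ref{spec}}
On $\one^\perp$, let $Y_e=(L^\dagger)^{1/2}b_eb_e^\top(L^\dagger)^{1/2}$. These matrices have rank one and norm $R_e\leq2/\lambda$, and $\sum_ep_eY_e=\mathrm{Id}$. The matrix Chernoff inequality \citep[Remark~5.3]{Tropp} gives
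\[
\P\Big\{\lambda_{\min}\Big(\sum_eA_eY_e\Big)\leq\tfrac12\Big\}\leq n\exp\Big(-\frac1{8\max_eR_e}\Big)\leq n\exp(-\lambda/16).
\]
For the upper bound, let $\beta_e=1+\xi_e^2/s^2$ and $\theta=\lambda/2$. Then $\E\exp(\beta_e)\leq6$ and $\theta R_e\leq1$. By convexity,
\[
\E\exp(\theta A_e\beta_eY_e)=\mathrm{Id}+p_e\E\{\exp(\theta R_e\beta_e)-1\}Y_e/R_e\preceq\mathrm{Id}+5\theta p_eY_e .
\]
For independent symmetric matrices $B_e$, \citet[Theorem~3.6]{Tropp} states that
\[
\P\Big\{\lambda_{\max}\Big(\sum_eB_e\Big)\geq t\Big\}\leq\exp(-\theta t)\operatorname{tr}\exp\Big\{\sum_e\log\E\exp(\theta B_e)\Big\}.
\]
With $B_e=A_e\beta_eY_e$ and $t=6$, the right side is at most $n\exp(-\lambda/2)$.\qed

\subsection{Proof of Lemma~\ref{sens}}
The bound on $\Delta_e$ follows from the last property in \eqref{props}. For a random design we use $|v(e)|\leq2s$. For a fixed design, the two linear terms $-v(e)$ cancel.

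On $\Omega_0$ we have $L_A^e\succeq L/2-b_eb_e^\top\succeq L/4$, and for a fixed design $L_A^e=L_A=L$ always. So both $v$ and $v^e$ solve their versions of \eqref{score}. Subtracting the two equations gives
\[
\sum_{e'}A^e_{e'}\{\psi^e_{e'}(v(e'))-\psi^e_{e'}(v^e(e'))\}b_{e'}=\Delta_eb_e .
\]
Multiply by $\delta^e$ and use that all slopes $h^e_{e'}$ are at least one. We get $\|\delta^e\|_L^2/4\leq\Delta_e\delta^e(e)$. Since $|\delta^e(e)|\leq R_e^{1/2}\|\delta^e\|_L$, this proves \eqref{one}.

The same equation can be written with the original functions:
\[
\sum_{e'}A_{e'}\{\psi_{e'}(v(e'))-\psi_{e'}(v^e(e'))\}b_{e'}=\{\wt A_e\wt\psi_e(v^e(e))-A_e\psi_e(v^e(e))\}b_e .
\]
The coefficient on the right differs from $\Delta_e$ by at most $\kappa|\delta^e(e)|\leq8\kappa|\Delta_e|/\lambda$. Expanding the left side at $v$ and using \eqref{props}, we obtain on $\Omega_0$, for every $\phi$,
\begin{equation}\label{taylor}
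|\phi^\top H\delta^e-\Delta_e\phi(e)|\leq\frac{8\kappa}\lambda|\Delta_e\phi(e)|+\frac\gamma{2s}\sum_{e'}A_{e'}\delta^e(e')^2|\phi(e')| .
\end{equation}

Now work on $\Omega$. By \eqref{good} and \eqref{one}, $\sum_e\Delta_e^2b_eb_e^\top\preceq Cs^2L$ for an absolute constant $C$. Thus $\langle\Delta_e\phi(e)\rangle\lesssim s\|\phi\|_L$. Also $\Delta_e^2R_e\lesssim s^2$ for each $e$, so that
\[
\sum_{e'}A_{e'}\delta^e(e')^2\leq6\|\delta^e\|_L^2\lesssim s^2 .
\]
Let $Q=\max\{\langle a^\top\delta^e\rangle:a\perp\one,\ \|a\|_*=1\}$, which is finite. Taking $a=b_{e'}$ shows that $\sum_e\delta^e(e')^2\leq2Q^2/\lambda$. By the Cauchy--Schwarz inequality in $e'$,
\[
\sum_e\Big\{\sum_{e'}A_{e'}\delta^e(e')^2|\phi(e')|\Big\}^2\lesssim s^2\sum_{e'}A_{e'}\phi(e')^2\sum_e\delta^e(e')^2\lesssim\frac{s^2Q^2}\lambda\|\phi\|_L^2 .
\]
Inserting this in \eqref{taylor} gives
\begin{equation}\label{boot}
\langle\phi^\top H\delta^e-\Delta_e\phi(e)\rangle\lesssim(\kappa s/\lambda+\gamma Q\lambda^{-1/2})\|\phi\|_L .
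\end{equation}
Take $\phi=H^\dagger a$. Since $H\succeq L/2$, we have $\|\phi\|_L\leq2\|a\|_*$, and \eqref{boot} yields $Q\lesssim s+\gamma\lambda^{-1/2}Q$. As $\gamma\lambda^{-1/2}\leq C_0^{-1/2}$, the last term can be absorbed when $C_0$ is large. Hence $Q\lesssim s$, which is the first bound in \eqref{all}. Substituting it in \eqref{boot} gives the second.\qed

\section{Proofs of Theorem~\ref{sharp}, Corollary~\ref{cor} and Theorem~\ref{debias}}

In this appendix the model is regular finite and $M_n$ is bounded. Constants, including $C$, may depend on $f$ and $\sup_nM_n$, and may change from line to line. The quantities $s,\kappa,\gamma$ and $|\xi_e|$ are bounded.

\subsection{Proof of Theorem~\ref{sharp}}
Define
\[
\zeta(y)=\E\big[g\,\partial_2g+\tfrac12\partial_{22}g\big],
\]
with all functions evaluated at $(X_y;y)$. This is the numerator in the bias formula of \citet{CS}. By (A2), $\zeta$ is odd and $\I$ is even.

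\paragraph{The function $\zeta$ is not identically zero.}
Differentiating $\I=\E g^2=-\E\partial_2g$ gives $\I'=\E[2g\,\partial_2g+g^3]=-\E[\partial_{22}g+g\,\partial_2g]$. Hence $\zeta=-(\I'+\E g^3)/4$. Suppose that $\zeta=0$ on $(0,\infty)$. Then
\[
(\log\I)'(y)=-\E g^3/\E g^2\geq-\sum_xg(x;y)_+ .
\]
Since $g(x;\cdot)$ decreases and $f\leq1$, we have $\int_0^\infty g(x;y)_+\,dy\leq-\log f(x;0)<\infty$. So $\inf_{y\geq0}\I(y)>0$. On the other hand, $\I^{1/2}\leq2\sum_x|\partial_2(f^{1/2})|$. This is integrable, because each $f(x;\cdot)^{1/2}$ is bounded and unimodal. The two statements contradict each other.

Fix $y_0>0$ with $\zeta(y_0)\neq0$. With $M_n=y_0$, the rescaling of Section~\ref{sec:proof} is by a constant factor, and we keep the names $y_0,\zeta,\I$ after rescaling.

\paragraph{The leading term of the bias.}
Consider a random design as in Theorem~\ref{general} with $\tau\to0$, so that $\varepsilon_n\to0$ and $\nu\to0$. Write $\cR_e=b_e^\top F^\dagger b_e$. We claim that, uniformly over $e$ with $p_e>0$,
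\begin{equation}\label{biasexp}
p_e^{-1}\E[A_e\psi_e(v(e))]=-\{\I_e+o(1)\}m(e)+\zeta(u^*(e))\cR_e+o(1/\lambda).
\end{equation}
We evaluate the two terms of \eqref{swap}.

By Lemma~\ref{key}(2), $\lambda^{1/2}\{v(e)-m(e)\}$ is within $o(1)$ in mean square of $\lambda^{1/2}b_e^\top F^\dagger S$, which has a bounded fourth moment. Hence the variables $\lambda\{v(e)-m(e)\}^2$ are uniformly integrable, and $\Var v(e)=\cR_e+o(1/\lambda)$. The function $\bar\psi_e'$ is Lipschitz, and $\bar\psi_e''$ is continuous near zero, both uniformly in $e$. Expanding at $m(e)=o(1)$ gives
\[
\E\bar\psi_e(v(e))=-\{\I_e+o(1)\}m(e)+\tfrac12\E[\partial_{22}g]\,\cR_e+o(1/\lambda).
\]

For the second term, let $\phi=F^\dagger b_e$. Then $|\phi(e')|\leq2/\lambda$ for all $e'$, and $\|\phi\|_L\lesssim\lambda^{-1/2}$. On $\Omega_0$, \eqref{one} gives $|\Delta_e|\lesssim1$ and $\|\delta^e\|_L\lesssim\lambda^{-1/2}$. By \eqref{taylor},
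\[
\delta^e(e)=\phi^\top H\delta^e+\{(F-H)\phi\}^\top\delta^e=\Delta_e\cR_e+O\big(\lambda^{-2}+\lambda^{-1/2}\|(F-H)\phi\|_*\big).
\]
With \eqref{props}, it follows that on $\Omega_0$,
\begin{align*}
\wt\psi_e(v^e(e))-\wt\psi_e(v(e))={}&-\wt h_e(0)(\wt A_e\wt\xi_e-A_e\xi_e)\cR_e\\
&+O\big(\lambda^{-2}+\lambda^{-1}|v(e)|+\lambda^{-1/2}\|(F-H)\phi\|_*\big).
\end{align*}
The error bound is independent of $\wt A_e$. Its expectation on $\Omega_0$ is $o(1/\lambda)$, by $\E v(e)^2\lesssim\nu^2$ and \eqref{hess}. By \eqref{rare} and \eqref{crude}, the event $\Omega_0^c$ contributes $O(p_en^{-18})$ to \eqref{swap}. Since $A_e\xi_e$ is centered and independent of the copy, the second term of \eqref{swap} equals $p_e\{\E[g\,\partial_2g]\cR_e+o(1/\lambda)\}$. This proves \eqref{biasexp}.

\paragraph{Layered designs.}
Split the subjects into layers $V_0,V_1,\ldots$, with $u^*$ constant on each layer. Let $p_e$ depend only on the layers of the endpoints. Take it positive for consecutive layers and zero for layers further apart.

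The surrogate does not depend on the orientation of the pairs. By symmetry, therefore, $m$ is constant on layers, and $\E[A_e\psi_e(v(e))]$ has the same value for all $e$ directed from $V_l$ to $V_{l+1}$. Summing the coordinates of \eqref{mean} over $V_0\cup\dots\cup V_l$ shows that this value is zero. By \eqref{biasexp} and \eqref{res}, uniformly over $l$, $i\in V_l$ and $j\in V_{l+1}$,
\begin{equation}\label{layer}
m_i-m_j=\frac{\zeta(u_i^*-u_j^*)}{\I(u_i^*-u_j^*)}\Big(\frac1{F_{ii}}+\frac1{F_{jj}}\Big)+o(1/\lambda).
\end{equation}

\paragraph{Proof of statement (1).}
Take $V_0=\{1,\ldots,\lfloor n/2\rfloor\}$ and let $V_1$ be its complement. Let the scores on $V_0$ exceed those on $V_1$ by $y_0$. Put $p_e=q_n$ inside $V_0$ and $p_e=p_n$ elsewhere. Then $F_{11}\asymp nq_n$, $F_{jj}\asymp np_n$ for $j\in V_1$, and $\lambda\geq np_n$. By \eqref{layer} and $m\perp\one$, we have $|m_1|\asymp1/(np_n)$. Set $\mu_n=F_{11}^{1/2}m_1$. Since $\{\rho_1(u^*)\}^{-1/2}-F_{11}^{1/2}=O_p(1)$ and $m_1\to0$, the statement follows from \eqref{clt}.

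\paragraph{Proof of statement (2).}
Let $k\to\infty$ and $d=k^2$. Take layers of sizes $|V_l|=2^ld$ for $0\leq l\leq3k$, so that $\log n\asymp k$. Put $p_e=2^{-l}$ between $V_l$ and $V_{l+1}$. A subject then has $2d$ expected neighbours in the next layer and $d$ in the previous one, when these layers exist. Inside $V_l$, put $p_e=B2^{-l}$ if $l\equiv1\pmod3$, and $p_e=0$ otherwise. The number $B\in\{0,1\}$ is chosen below. Before centering, let the score on $V_l$ be $y_0$ if $3$ divides $l$, and $0$ otherwise.

We first check that $\lambda\asymp d$. The vectors that sum to zero on each layer form an invariant subspace of $L$, on which all eigenvalues are of order $d$. Next, let $x\perp\one$ take the value $x_l$ on $V_l$. Then $x^\top Lx=2d^2\sum_l2^l(x_l-x_{l+1})^2$. Also,
\[
2^{l/2}|x_l-x_{3k}|\leq\sum_{r\geq l}2^{-(r-l)/2}\,2^{r/2}|x_r-x_{r+1}| .
\]
Young's convolution inequality gives $\|x\|_2^2\leq d\sum_l2^l(x_l-x_{3k})^2\lesssim x^\top Lx/d$. So $\lambda\asymp d\asymp(\log n)^2$, and $\tau\to0$.

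On layers with $l\equiv1$ and $l\equiv2\pmod3$, the ratio $F_{ii}/d$ tends respectively to
\[
\alpha_1=\I(y_0)+(2+B)\I(0),\qquad\alpha_2=\I(0)+2\I(y_0).
\]
Choose $B$ so that $\alpha_1\neq\alpha_2$. The score differences between consecutive layers repeat the pattern $y_0,0,-y_0$. When we sum \eqref{layer}, the terms from layers with $3\mid l$ telescope. For $i\in V_0$ and $j\in V_{3k}$, this gives
\[
m_i-m_j=\frac kd\Big\{\frac{\zeta(y_0)}{\I(y_0)}\Big(\frac1{\alpha_1}-\frac1{\alpha_2}\Big)+o(1)\Big\}.
\]
Thus $|m_i-m_j|\asymp1/k\asymp\cR_{ij}^{1/2}$. By Theorem~\ref{general}, the probability that $\uu_i-\uu_j>u_i^*-u_j^*$ stays bounded away from $1/2$. By Lemma~\ref{spec}, the same is true conditionally on some graph with $L/2\preceq L_A\preceq6L$. In that graph the degrees, the spectral gap and $1/\cR_{ij}$ are all of order $d$, as required.\qed

\subsection{Proof of Corollary~\ref{cor}}
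The function $\I$ is Lipschitz on bounded sets. On the event in Lemma~\ref{key}(3), we therefore have $|1/\rho_i(\uu)-1/\rho_i(u^*)|\lesssim\sum_{e\ni i}A_e|v(e)|$. By \eqref{edge}, the right side has expectation $O(\nu L_{ii})=o(F_{ii})$. Hence $\rho_i(\uu)/\rho_i(u^*)\to1$ in probability, and (b) implies (c). Theorem~\ref{main} shows that (a) implies (b). If (a) fails, then $|\mu_n|$ in Theorem~\ref{sharp}(1) is bounded away from zero along a subsequence. Along it, the coverage for subject $1$ is $\P\{|\cN(\mu_n,1)|\leq z_{\alpha/2}\}+o(1)$, which is bounded away from $1-\alpha$. So (c) fails.\qed

\subsection{Proof of Theorem~\ref{debias}}
We use a vanishing fraction of each subject's comparisons to estimate all powers of the error of a pilot estimator, with negligible bias. Estimating Taylor terms from independent batches is a standard method of bias reduction; see \citet{KL} and the references there. Extracting a well-conditioned graph from a heterogeneous one is related to the reweighting of \citet{YCOM}. We work in the original units. Whenever a step of the construction is undefined, we set $\check u=0$.

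\paragraph{Batches and pilot.}
Let $k=\lceil\log n\rceil$ and $D=(np_n\log n)^{1/2}$. Then $D\gg(\log n)^2$ and $kD\ll np_n$. Put $D_0=kD$ and $D_1=\dots=D_k=D$.

With probability tending to one, the observed graph contains edge-disjoint spanning subgraphs $G_0,\ldots,G_k$ such that the Laplacian $L_l$ of $G_l$ has its spectrum on $\one^\perp$ in $[D_l/2,6D_l]$. To see this, give each observed edge $e$ at most one label, choosing label $l$ with probability $D_l/(np_e)$. Each label class is an Erd\H{o}s--R\'enyi graph with edge probability $D_l/n$, and Lemma~\ref{spec} applies to it.

Choose such a family by a rule that depends only on the observed graph, and condition on that graph. The degrees in $G_l$ are at most $6D_l$. By Lemma~\ref{spec}, we may also assume that every subject $i$ has observed degree $d_i\gtrsim np_n$.

Let $u^0$ be the MLE computed from $G_0$, and let $\theta=u^*-u^0$. By Lemma~\ref{key}(3), $\|\theta\|_\infty\lesssim D^{-1/2}$ with probability tending to one. Condition also on outcomes in $G_0$ for which this holds. For any other observed edge, let $Z_e=g(X_e;u^0(e))/\I(u^0(e))$. These variables are bounded and independent, and $\E Z_e=\mu_e(\theta(e))$, where
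\[
\mu_e(t)=\sum_x\frac{g(x;u^0(e))f(x;u^0(e)+t)}{\I(u^0(e))}=t+\sum_{r\geq2}\alpha_{e,r}t^r .
\]
By analyticity and compactness, the series is valid on a fixed neighbourhood of zero, and $|\alpha_{e,r}|\leq C^r$. The coefficients are computable from $u^0$.

\paragraph{A multilinear identity.}
For $1\leq l\leq k$, let $T_lz=L_l^\dagger\sum_{e\in G_l}z_eb_e$. Then $T_l$ maps $(\theta(e))_e$ to $\theta$, and
\[
\|T_l\|_{2\to2}\lesssim D^{-1/2},\qquad\|T_l\|_{\infty\to\infty}\lesssim\log n .
\]
The second bound follows from the degree bound by integrating $\|\exp(-tL_l)y\|_\infty\leq\min\{1,n^{1/2}\exp(-Dt/2)\}\|y\|_\infty$, valid for $y\perp\one$. Define
\[
Y_l=T_l(Z_e)_{e\in G_l},\qquad B_{l,r}(x^1,\ldots,x^r)=-T_l\Big(\alpha_{e,r}\prod_{j=1}^rx^j(e)\Big)_{e\in G_l}.
\]
The vectors $Y_1,\ldots,Y_k$ are independent, and for every $l$,
\begin{equation}\label{ident}
\theta=\E Y_l+\sum_{r\geq2}B_{l,r}(\theta,\ldots,\theta).
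\end{equation}

For a random vector $x$, define the norm $N(x)=\|\E x\|_\infty+\|\Cov x\|_{2\to2}^{1/2}$. Let $\circ$ denote the entrywise product. For independent $x^1,\ldots,x^r$, we claim that
\begin{equation}\label{multi}
N(B_{l,r}(x^1,\ldots,x^r))\leq C^r\log n\prod_jN(x^j),\qquad N(x^1\circ\dots\circ x^r)\leq C^r\prod_jN(x^j).
\end{equation}
The bounds on the means follow from independence. For the covariances, note that $\E x^j(e)^2\leq4N(x^j)^2$, and that $(x^j(e))_{e\in G_l}$ has covariance at most $6DN(x^j)^2\,\mathrm{Id}$. Applying the Efron--Stein inequality to the $r$ vectors gives, for deterministic $c$,
\[
\Var\Big\{\sum_{e\in G_l}c_e\prod_jx^j(e)\Big\}\leq6Dr4^{r-1}\|c\|_2^2\prod_jN(x^j)^2 .
\]
The factor $D$ is cancelled by $\|T_l\|_{2\to2}^2$. The entrywise product is treated in the same way, and \eqref{multi} follows. By \eqref{ident} and \eqref{multi}, we also have $N(Y_l)\lesssim D^{-1/2}$.

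\paragraph{Estimating the powers of $\theta$.}
Consider ordered forests of rooted plane trees in which no node has exactly one child. Number the nodes $1,2,\ldots$ in depth-first preorder. For a forest with at most $k$ nodes, assign values as follows. A leaf numbered $l$ has value $Y_l$. A node numbered $l$ whose children have values $x^1,\ldots,x^r$ has value $B_{l,r}(x^1,\ldots,x^r)$. The value of the forest is the entrywise product of the values of its roots. Let $P_r$ be the sum of the values of all forests with $r$ trees and at most $k$ nodes, and let $P_0=\one$.

A forest with $\ell$ leaves has fewer than $\ell$ internal nodes and fewer than $2\ell$ nodes in all. There are at most $C^\ell$ such forests. Disjoint subtrees have independent values. By \eqref{multi}, the norms of the values of all forests with $\ell$ leaves therefore sum to at most $\eta^\ell$, where $\eta=CD^{-1/2}\log n\to0$. The same bound holds if some leaves have the value $\theta$.

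To compute the bias, start from $\theta^{\circ r}$, viewed as $r$ open leaves with value $\theta$. For $l=1,\ldots,k$ in turn, substitute the identity \eqref{ident} with index $l$ into the leftmost open leaf of every term that still has one. All series converge absolutely. By multilinearity and independence, the terms without an open leaf sum to $\E P_r$. The other terms are indexed by distinct forests with more than $k$ nodes, and so with at least $\max\{r,k/2\}$ leaves. For large $n$ and all $r\geq1$, it follows that
\begin{equation}\label{powers}
N(P_r)\leq2\eta^r,\qquad\|\E P_r-\theta^{\circ r}\|_\infty\leq2\eta^{\max\{r,k/2\}}\leq\eta^{r/2}/n .
\end{equation}

\paragraph{The estimator.}
Fix $i$. In this paragraph, sums over $e=(i,j)$ run over the observed edges at $i$ that lie outside $G_0,\ldots,G_k$. There are $d_i-O(kD)=\{1-o(1)\}d_i$ of them. Take weights $\pi_e$ proportional to $\I(u^0(e))$ and summing to one, so that $\|\pi\|_2\lesssim d_i^{-1/2}$. Expand $\mu_e(t-x)=\sum_{a,r\geq0}\beta_{e,a,r}t^ax^r$, where $|\beta_{e,a,r}|\leq C^{a+r}$. For $|t|\leq1/\log n$, define
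\[
\bar Z=\sum_e\pi_eZ_e,\qquad\Psi(t)=\sum_e\pi_e\mu_e(t-\theta_j),\qquad\widehat\Psi(t)=\sum_e\pi_e\sum_{a,r\geq0}\beta_{e,a,r}t^a(P_r)_j .
\]
Let $\check\theta_i$ be the smallest minimizer of $|\widehat\Psi(t)-\bar Z|$ on this interval, and set $\check u_i=u_i^0+\check\theta_i$.

By \eqref{powers},
\[
\E\sup_t|\widehat\Psi(t)-\Psi(t)|\lesssim\sum_{a\geq0}\sum_{r\geq1}\Big(\frac C{\log n}\Big)^aC^r\Big(\frac{\eta^r}{d_i^{1/2}}+\frac{\eta^{r/2}}n\Big)=o(d_i^{-1/2}).
\]
Uniformly on the interval, $\Psi'=1+o(1)$. Also $\E\bar Z=\Psi(\theta_i)$, $\Var\bar Z\lesssim1/d_i$, and $|\theta_i|+d_i^{-1/2}=o(1/\log n)$. With probability tending to one, the equation $\Psi(t)=\bar Z$ thus has a solution in the interval, and then $|\Psi(\check\theta_i)-\bar Z|\leq2\sup_t|\widehat\Psi(t)-\Psi(t)|$. The mean value theorem gives
\[
\check u_i-u_i^*=\check\theta_i-\theta_i=\bar Z-\E\bar Z+o_p(d_i^{-1/2}).
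\]

Finally, $\sum_e\I(u^0(e))=\{1+o(1)\}/\rho_i(u^*)\asymp d_i$. Each centered variable $g(X_e;u^0(e))-\E g(X_e;u^0(e))$ differs from $g(X_e;u^*(e))$ by a centered variable with variance $O(\|\theta\|_\infty^2)=o(1)$. Given the graph alone, the $o(d_i)$ omitted edges contribute $o_p(d_i^{1/2})$ to $S_i$. Therefore
\[
\{\rho_i(u^*)\}^{-1/2}(\check u_i-u_i^*)=\{\rho_i(u^*)\}^{1/2}S_i+o_p(1).
\]
The joint normal limit of the right side was established in the proof of Theorem~\ref{main}.\qed

\end{document}
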